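\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}
\newcommand{\Bin}{{\sf Bin}}

\begin{document}

\title{\Large Second-Order Optimal Algorithms for\\ Feedback Vertex Set in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feedback vertex set of a graph is a set of vertices whose removal leaves a forest. Chandrasekaran, Karp, Moreno-Centeno and Vempala showed how to find one of size $n-(1-o(1))(\ln d)/p$ in the random graph $G_{n,p}$ with probability $3/4$, where $d=np$ and $p=o(1)$. We give a linear-time online algorithm that, with high probability, finds one of size at most
\[
n-\frac{\ln d+(1-o(1))\sqrt{\ln d\,\ln\ln d}}{-\ln(1-p)}
\]
for all $p\le 1/2$, where $o(1)$ tends to zero as $d\to\infty$. The improvement is the second term of the numerator. We prove that this term is best possible, including its constant, for online algorithms and for stable algorithms. When $d$ is a large constant, the second class contains our algorithm and polynomial algorithms of degree $o(n)$. For independent sets, we show that neither class can gain more than $O(\sqrt{\ln d})$ in the numerator. The lower bound for stable algorithms combines the overlap gap method with graph containers.
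\end{abstract}

\section{Introduction}

In the Minimum Feedback Vertex Set (FVS) problem, the input is a graph $G=(V,E)$ and the goal is to hit all of its cycles with as few vertices as possible. Equivalently, we wish to keep as many vertices as possible, subject to the kept vertices inducing a forest. Chandrasekaran, Karp, Moreno-Centeno and Vempala \cite{CKMV} used this problem as their main example of an implicit hitting set problem. They proved that eliminating cycles in breadth-first order keeps $(1-o(1))\ln(np)/p$ vertices of the random graph $G_{n,p}$, which is about half of the optimum.

To first order, this is also the size of a greedy independent set. Beating the greedy independent set by a constant factor in polynomial time is an open problem of Karp \cite{Karp}, and it is suggested in \cite{CKMV} that finding a smaller FVS would require progress on it. A forest, however, may have nearly as many edges as vertices. In this paper we determine how many additional vertices an algorithm can obtain in exchange for these edges.

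Our algorithm first builds a greedy independent set. It then adds vertices of larger and larger degree, each as the center of a star whose leaves were isolated until then. We show that the resulting star forest exceeds the independent set by a term of order $\sqrt{\ln(np)\ln\ln(np)}/p$. We do not change the leading constant. Instead, we prove that in two broad classes of algorithms neither the leading term nor our second term can be improved.

\subsection{Online and Stable Algorithms}

An algorithm \emph{keeps} some vertices and \emph{deletes} the others, and its output is the deleted set. It may use a random seed independent of the graph. Neither of the following classes restricts the running time.

\begin{itemize}
\item {\bf Online algorithms}\\
In each step the algorithm chooses an undecided vertex and irrevocably keeps or deletes it. All adjacencies of that vertex are then revealed. The choices may depend on the seed and on everything revealed so far.

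\item {\bf Stable algorithms}\\
An \emph{$\eta$-resampling} of a graph is obtained by selecting each pair of vertices independently with probability $\eta$, and making each selected pair an edge afresh with probability $p$. An algorithm is \emph{$(\eta,\beta)$-stable} if, with probability at least $1-\beta$, its outputs on $G_{n,p}$ and on an $\eta$-resampling of it (with the same seed) differ in at most $\sqrt{\ln(np)}/\ln\frac1{1-p}$ vertices.
\end{itemize}

The first class includes the usual model in which vertices arrive together with their edges to earlier vertices. It also includes Algorithm Grow-induced-BFS of \cite{CKMV}, when the edges inside each level are resolved greedily. (In \cite{CKMV} the word ``online'' refers to the arrival of cycles, which is a different notion.) Examples from the second class are given in Section 4.3.

\medskip
\noindent{\bf Organization.} Section 1.2 states the results and compares them with earlier work. The algorithm is described in Section 2 and analyzed in Section 3. Section 4 contains the lower bounds. The proofs of the probabilistic lemmas are collected in Section 5.

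\subsection{Results for Feedback Vertex Sets}

We write
\[
d=np,\qquad L=\ln d,\qquad \Lambda=\ln(L\ln L),\qquad q=-\ln(1-p),
\]
and for a constant $C$ we put
\[
\Phi(C)=\frac{L+\sqrt{L(\Lambda+C)}}{q}.
\]
\emph{All statements assume that $d_0/n\le p\le 1/2$, where $d_0$ is a sufficiently large absolute constant.} In this range $p\le q\le p/(1-p)\le 2p$ and $q<1$. Unless $d$ is said to be fixed, asymptotic notation refers to $d\to\infty$ and is uniform in $n$ and $p$. We have not optimized the constants. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm, running in time $O(n+|E|)$, that produces a feedback vertex set of $G_{n,p}$ of size at most $n-\Phi(-9)$ with probability at least $1-e^{-L^2/p}$.
\end{theorem}

Since $q\sim p$ when $p\to0$, this contains Theorem 1 of \cite{CKMV}. The gain over $L/q$ is $(1+o(1))\sqrt{L\ln L}/q$ vertices, which is linear in $n$ when $d$ is fixed. The failure probability tends to zero as $n\to\infty$ throughout the range of $p$, and is exponentially small in $n$ when $d$ is fixed.

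The leading term $L/q$ goes back to the greedy algorithms of Grimmett and McDiarmid \cite{GM} for independent sets and of Fernandez de la Vega \cite{dlV86} for induced trees. Induced trees of about twice this size exist \cite{dlV96}. For regular graphs, Bau, Wormald and Zhou \cite{BWZ} and Hoppen and Wormald \cite{HW} analyzed algorithms that grow a forest by attaching leaves. For $p=1/2$, the coloring algorithm of Krivelevich and Sudakov \cite{KS} yields an independent set of size $\log_2n+c\sqrt{\log_2 n}$ for any constant $c$. We know of no earlier polynomial-time algorithm that has been shown to exceed $L/q$ by more than $O(\sqrt L)/q$, for any $p$ in our range.

We complement Theorem \ref{thm:main} with two lower bounds.

\begin{theorem}\label{thm:online}
An online algorithm produces a feedback vertex set of $G_{n,p}$ of size at most $n-\Phi(9)$ with probability at most $e^{-L/q}$.
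\end{theorem}

\begin{theorem}\label{thm:stable}
Let $q/L\le\eta\le1$. An $(\eta,\beta)$-stable algorithm produces a feedback vertex set of $G_{n,p}$ of size at most $n-\Phi(200)$ with probability at most
\[
\left(\beta+e^{-\eta L/(400q)}\right)^{1/2}.
\]
\end{theorem}

Thus the smallest size that online algorithms can achieve is
\begin{equation}\label{eq:threshold}
n-\frac1q\left(L+\sqrt{L\ln(L\ln L)}+O\left(\sqrt{L/\ln L}\right)\right).
\end{equation}
For fixed $d$ and $n\to\infty$, the same formula holds for the class of algorithms that are $(\eta,o(1))$-stable for some $\eta$ with $\eta n\to\infty$. We show in Section 4.3 that this class contains our algorithm, as well as suitably normalized and rounded polynomials of degree $o(n)$.

The same proofs show that, within these classes, the gain in Theorem \ref{thm:main} cannot come from a better independent set.

\begin{theorem}\label{thm:indep}
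The bounds of Theorems \ref{thm:online} and \ref{thm:stable} also hold for the probability that the kept vertices form an independent set of size at least $(L+15\sqrt L)/q$.
\end{theorem}

The earlier lower bounds of this kind identify the leading term. For independent sets, the overlap gap method of Gamarnik and Sudan \cite{GS} was used to rule out size $(1+\epsilon)L/q$ by Rahman and Vir\'ag \cite{RV} for local algorithms, by Wein \cite{Wein} for low-degree polynomials, and by Gamarnik, K{\i}z{\i}lda\u{g} and Warnke \cite{GKW} for online algorithms. Rahman \cite{Rahman} proved the corresponding bound for local constructions of induced forests with finite components on regular trees. Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao and Wee \cite{DKMMW} recently treated induced matchings.

Our proof of Theorem \ref{thm:online} is a first moment bound on the last vertices kept, as in \cite{DKMMW}. The proof of Theorem \ref{thm:stable} uses Wein's sequence of solutions, each with a prescribed number of new vertices. It also uses the idea of Huang and Sellke \cite{HS} of treating success and stability together along a reversible Markov chain. The new step concerns the \emph{old} vertices of each solution. Enumerating them directly costs a factor $e^{\Theta(L\ln L)/q}$, which would change the constant in the second term. We reduce this factor to $e^{O(L)/q}$ with the container method of Kleitman and Winston \cite{KW}.

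\section{Algorithm Grow-Stars}

The algorithm maintains the set $F$ of kept vertices and the set $I$ of isolated vertices of $G[F]$. We take $V=\{1,\dots,n\}$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Algorithm Grow-Stars}
\begin{enumerate}
\item Let $K=\lceil\sqrt{L\Lambda}\,\rceil$. Split $V$ into consecutive batches $V_0,\dots,V_K$ whose sizes differ by at most one. Set $F=I=\emptyset$.
\item For each $v\in V_0$ in order: if $v$ has no neighbor in $F$, add $v$ to $F$ and to $I$. Otherwise delete $v$.
\item For $k=1,\dots,K$ and each $v\in V_k$ in order:
\begin{enumerate}
\item If $v$ has exactly $k$ neighbors in $F$ and all of them are in $I$, add $v$ to $F$ and remove these neighbors from $I$.
\item Otherwise delete $v$.
\end{enumerate}
\item Return $V\setminus F$.
\end{enumerate}
\end{minipage}}
\end{center}

A vertex kept in Step 3 joins $k$ isolated vertices into a star, and no later vertex is attached to that star. Hence $G[F]$ is always a forest and the output is always an FVS. The algorithm is online, and it takes time $O(n+|E|)$ given adjacency lists.

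\medskip
\noindent{\bf Remark 1.} The following informal calculation explains the second term. When $q|F|=L+y$, roughly $(L/k)^ke^{-y}/p$ vertices have exactly $k$ neighbors in $F$. For $k$ near $\sqrt L$, such vertices remain available until $y\approx(k/2)\ln L$. Each further vertex therefore costs about $2y/\ln L$ edges, and reaching $y$ costs about $y^2/(q\ln L)$ edges in total. A forest can afford about $L/q$ edges, which gives $y\approx\sqrt{L\ln L}$.

\section{Feedback Vertex Set in Random Graphs}

In this section we prove Theorem \ref{thm:main}. Let $x_k$ and $a_k$ be the values of $q|F|$ and $q|I|$ at the end of batch $k$. By the description of the algorithm,
\begin{equation}\label{eq:book}
a_0=x_0,\qquad a_{k-1}-a_k=k(x_k-x_{k-1})\ge0\quad(1\le k\le K).
\end{equation}

\subsection{Exhausting a Batch}

Randomness enters only through the following lemma, which is proved in Section 5.1. It says that by the end of each batch, vertices that the batch could accept have become rare.

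\begin{lemma}\label{lem:batch}
Let $L_0=L-4\ln L$. With probability at least $1-e^{-L^2/p}$, either $x_K\ge2L$, or else $x_0\ge L_0$ and
\[
a_k\le k\exp\left(\frac{x_k-L_0}{k}\right)\qquad\text{for all }1\le k\le K.
\]
\end{lemma}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the conclusion of Lemma \ref{lem:batch}, and put $Y=x_K-L_0$. It suffices to show that
\begin{equation}\label{eq:goal}
Y\ge\sqrt{L(\Lambda-8)}.
\end{equation}
Indeed, $\sqrt{L(\Lambda-8)}-\sqrt{L(\Lambda-9)}\ge\frac12\sqrt{L/\Lambda}\ge4\ln L$, so \eqref{eq:goal} gives $|F|\ge\Phi(-9)$.

If $Y\ge K$, then \eqref{eq:goal} holds. So assume $Y<K$. Then $x_K<2L$, and the second alternative of the lemma applies. Let $z_k=x_K-x_k\in[0,Y]$ be the growth still to come after batch $k$. We bound $\sum_k z_k$ from both sides.

The lemma gives $a_K\le Ke^{Y/K}\le eK$. Hence, by \eqref{eq:book},
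\begin{equation}\label{eq:sum}
\sum_{k=0}^{K-1}z_k=\sum_{j=1}^Kj(x_j-x_{j-1})=a_0-a_K\ge L_0-eK.
\end{equation}
In particular $KY\ge L/2$, so $Y\ge L^{1/3}$. Thus $h=\ln Y$ satisfies $\frac13\ln L\le h\le\ln L$.

For the upper bound, \eqref{eq:book} gives $a_k\ge\sum_{j>k}j(x_j-x_{j-1})\ge kz_k$. Together with the lemma, this yields
\[
z_k\le\exp\left(\frac{Y-z_k}{k}\right)\qquad(1\le k\le K).
\]
So if $k\ge1$ and $z_k>z>1$, then $k<(Y-z)/\ln z$. Let $\nu(z)$ be the number of $k\in\{0,\dots,K-1\}$ with $z_k>z$. We have $\nu(z)\le K$ always, and $\nu(z)\le1+(Y-z)/\ln z$ for $1<z\le Y$. For $\sqrt Y\le z\le Y$,
\[
\frac1{\ln z}=\frac1h+\frac{\ln(Y/z)}{h\ln z}\le\frac1h+\frac{2\ln(Y/z)}{h^2}.
\]
Since $\int_0^Y(Y-z)\ln(Y/z)\,dz=3Y^2/4$, we obtain
\[
\sum_{k=0}^{K-1}z_k=\int_0^Y\nu(z)\,dz\le K\sqrt Y+Y+\frac{Y^2}{2h}\left(1+\frac3h\right).
\]

We compare this with \eqref{eq:sum}. As $Y<K=L^{1/2+o(1)}$, the terms $4\ln L$, $eK$, $K\sqrt Y$ and $Y$ add up to at most $L^{4/5}$. Therefore
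\[
Y^2\ge\frac{2h}{1+3/h}\,(L-L^{4/5})\ge(2h-6)(L-L^{4/5})\ge L\left(\ln(Y^2)-7\right).
\]
We apply this inequality three times. From $Y\ge L^{1/3}$ it gives $Y^2\ge L$. It then gives $Y^2\ge L(\ln L-7)\ge(L\ln L)/e$, and finally $Y^2\ge L(\Lambda-8)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Lower Bounds for Online and Stable Algorithms}

Let $C\in\{9,200\}$, and set
\[
y=\sqrt{L(\Lambda+C)},\qquad r=\left\lceil\frac{L+y}{q}\right\rceil=\lceil\Phi(C)\rceil .
\]
Call an integer $s$ \emph{admissible} if $y\le qs\le y+\sqrt L$. In a set of $r$ vertices, the number of pairs that meet a given subset of size $s$ is
\[
M_s=s(r-s)+\binom s2 .
\]
If the $r$ vertices induce a forest, then at most $r$ of these pairs are edges. Put $\rho_s=\prob{\Bin(M_s,p)\le r}$. Both lower bounds rest on the next lemma, which shows that a fixed set of $r-s$ vertices is unlikely to extend to an induced forest on $r$ vertices. The lemmas of this section are proved in Sections 5.2 and 5.3.

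\begin{lemma}\label{lem:extend}
For every admissible $s$, we have $\binom ns\rho_s\le e^{-(C/2-3)L/q}$.
\end{lemma}

\subsection{Online Algorithms}

\begin{proof}[Proof of Theorem \ref{thm:online}]
Take $C=9$ and $s=\lceil y/q\rceil$, which is admissible. For a set $N$ of $s$ vertices, let $\mathcal E_N$ be the event that at least $r$ vertices are kept, the first $r$ of them induce a forest, and $N$ consists of the last $s$ of these $r$.

Fix $N$, and follow the algorithm until it has kept $r-s$ vertices or decides on a vertex of $N$. Whenever it keeps a vertex $v\notin N$ in this period, record the edge indicators of the $s$ pairs between $v$ and $N$. None of them had been revealed when the decision on $v$ was made. If $r-s$ vertices are kept while all of $N$ is undecided, record also the indicators of the pairs inside $N$, which are still unrevealed. Otherwise, pad the record to length $M_s$ with fresh Bernoulli($p$) variables.

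The record consists of $M_s$ independent Bernoulli($p$) variables. On $\mathcal E_N$ there is no padding and their sum is at most $r$. Hence $\prob{\mathcal E_N}\le\rho_s$. If the algorithm succeeds then some $\mathcal E_N$ occurs, and by Lemma \ref{lem:extend} this has probability at most $\binom ns\rho_s\le e^{-L/q}$.
\end{proof}

\subsection{Stable Algorithms}

Take $C=200$ and $q/L\le\eta\le1$. Put $J=\lceil L\rceil$, $\tau=\lceil1/\eta\rceil$ and $T=J\tau\le4L/\eta$. Let $G_0$ be distributed as $G_{n,p}$, and let $G_{t+1}$ be an $\eta$-resampling of $G_t$. This Markov chain is stationary and reversible, and different pairs of vertices evolve independently.

A \emph{ladder} consists of times $0=t_0<t_1<\dots<t_J$ with $t_j-t_{j-1}\le\tau$, and sets $S_0,\dots,S_J$ of $r$ vertices each, such that
\begin{enumerate}
\item $S_j$ induces a forest in $G_{t_j}$ for $0\le j\le J$, and
\item $|S_j\setminus(S_0\cup\dots\cup S_{j-1})|$ is admissible for $1\le j\le J$.
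\end{enumerate}
The sets of a ladder, or of an initial part of one, cover at most
\begin{equation}\label{eq:union}
r+J(y+\sqrt L)/q\le L^2/q
\end{equation}
vertices. We will show that a successful stable algorithm builds a ladder with a probability that is too large. The first lemma below is the container estimate, and it is used to prove the second. The third forces the algorithm to keep finding new vertices.

\begin{lemma}\label{lem:count}
With probability at least $1-e^{-32L^2/q}$, every set of at most $L^2/q$ vertices of $G_{n,p}$ has at most $e^{92L/q}$ subsets that induce forests.
\end{lemma}

\begin{lemma}\label{lem:ladder}
A ladder exists with probability at most $2e^{-L^2/q}$.
\end{lemma}

\begin{lemma}\label{lem:escape}
Condition on any value of $G_0$, and fix a set $U$ of at most $L^2/q$ vertices. The probability that $G_\tau$ has an induced forest on $r$ vertices, fewer than $y/q$ of which are outside $U$, is at most $e^{-L^2/(80q)}$.
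\end{lemma}

We also need an inequality of Mulholland and Smith and of Blakley and Roy.

\begin{theorem}[\cite{MS,BR}]\label{thm:BR}
If $B$ is a symmetric matrix with nonnegative entries and $u$ is a Euclidean unit vector with nonnegative entries, then $\langle u,B^ku\rangle\ge\langle u,Bu\rangle^k$ for every integer $k\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\alpha$ be the success probability. We may assume that $\alpha^2>\beta$. Call a pair of graphs \emph{good} if the algorithm succeeds on both and its two outputs differ in at most $\sqrt L/q$ vertices.

Given the seed, the set of resampled pairs and the indicators of all other pairs, the graphs $G_0$ and $G_1$ are independent and identically distributed. By Jensen's inequality, the algorithm succeeds on both with probability at least $\alpha^2$. So $(G_0,G_1)$ is good with probability at least $\alpha^2-\beta$. Fix a seed for which this remains true.

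Let $\mathcal G$ be the event that $(G_{t-1},G_t)$ is good for all $1\le t\le T$. Apply Theorem \ref{thm:BR} with $u(G)=\prob{G_0=G}^{1/2}$ and
\[
B(G,G')=\frac{\prob{G_0=G,\ G_1=G'}}{u(G)u(G')}\cdot\mathbf 1\{(G,G')\text{ is good}\}.
\]
The matrix $B$ is symmetric by reversibility, and we get
\begin{equation}\label{eq:good}
\prob{\mathcal G}=\langle u,B^Tu\rangle\ge(\alpha^2-\beta)^T.
\end{equation}

When the algorithm succeeds on $G_t$, let $F_t$ consist of the $r$ kept vertices with the smallest labels. Adding or removing one vertex brings at most one new vertex into the smallest $r$. Passing from one kept set to the next through their union, we see that $|F_t\setminus F_{t-1}|\le\sqrt L/q$ whenever $(G_{t-1},G_t)$ is good.

We now run the chain and try to build a ladder, giving up at the first step that is not good. Start with $t_0=0$ and $S_0=F_0$. In stage $j$, let $U=S_0\cup\dots\cup S_{j-1}$, let $t_j$ be the first time $t>t_{j-1}$ with $|F_t\setminus U|\ge y/q$, and set $S_j=F_{t_j}$. The quantity $|F_t\setminus U|$ is zero at time $t_{j-1}$ and grows by at most $\sqrt L/q$ in each step, so $|S_j\setminus U|$ is admissible. If $\tau$ good steps pass without reaching $t_j$, we stop and say that the stage \emph{stalls}.

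The time $t_{j-1}$ is a stopping time, and $U$ is determined by the chain up to that time. By the Markov property, \eqref{eq:union} and Lemma \ref{lem:escape}, each stage stalls with probability at most $e^{-L^2/(80q)}$. On $\mathcal G$, either one of the $J$ stages stalls or we obtain a ladder. By Lemma \ref{lem:ladder},
\[
\prob{\mathcal G}\le Je^{-L^2/(80q)}+2e^{-L^2/q}\le e^{-L^2/(100q)}.
\]
Together with \eqref{eq:good} and $T\le4L/\eta$, this gives $\alpha^2-\beta\le e^{-\eta L/(400q)}$.
\end{proof}

\subsection{Examples of Stable Algorithms}

Let $f=(f_v)_{v\in V}$ be polynomials of degree at most $D\ge1$ in the edge indicators, with coefficients that may depend on the seed, such that $\E\|f\|_2^2\le\gamma L/q$. Draw independent thresholds $\xi_v$ uniformly from $[1/2,1]$ as part of the seed, and keep $v$ if $f_v\ge\xi_v$. Then allow an arbitrary procedure, with access to the whole graph, to change at most $\sqrt L/(3q)$ of these decisions. We call the result a \emph{degree-$D$ algorithm with normalization $\gamma$}. This is a variant of the definitions in \cite{Wein,HS}.

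\begin{lemma}\label{lem:examples}
For every $0<\eta\le1$:
\begin{enumerate}
\item Algorithm Grow-Stars is $(\eta,\,4d^2e^{d^2+2d}\eta)$-stable.
\item A degree-$D$ algorithm with normalization $\gamma$ is $(\eta,\,24\gamma\sqrt{\eta DL})$-stable.
\end{enumerate}
\end{lemma}

Fix $d$ and $\gamma$, let $n\to\infty$, and suppose that $D=o(n)$. Take $\eta=n^{-1/2}$ in the first part and $\eta=(Dn)^{-1/2}$ in the second. In both cases $\beta\to0$ and $\eta L/q\to\infty$, so the bound of Theorem \ref{thm:stable} tends to zero. This justifies the claims made after \eqref{eq:threshold}.

\section{Proofs}

We use the Chernoff bound in the following form: a sum of independent indicator variables with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. We also use the fact that, for real $0<k\le m$, a set of size at most $m$ has at most $(em/k)^k$ subsets of size at most $k$. Since $nq\le2d$, this gives
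\begin{equation}\label{eq:entropy}
\sum_{i\le k}\binom ni\le e^{kL}\qquad\text{for }2e/q\le k\le n.
\end{equation}

\subsection{Analysis of the Batches}

\begin{proof}[Proof of Lemma \ref{lem:batch}]
Expose the edges from each vertex to earlier vertices at the time it is examined. Given the past, a vertex of $V_k$ is kept with probability
\[
\pi_k=\binom{|I|}{k}p^k(1-p)^{|F|-k},
\]
where $F$ and $I$ have their current values. This quantity does not increase during batch $k$: the set $F$ only grows, and for $k\ge1$ the set $I$ only shrinks.

Let $\theta=e^{-L_0}=L^4/d<1$. Let $\mathcal B_k$ be the event that $x_k<2L$ and that $\pi_k>\theta$ at the end of batch $k$. For $v\in V_k$, let $X_v=1$ if $v$ is kept or if $\pi_k\le\theta$ just before $v$ is examined, and let $X_v=0$ otherwise. Given the past, $X_v=1$ with probability at least $\theta$. So $\sum_vX_v$ stochastically dominates $\Bin(|V_k|,\theta)$. As $|V_k|\ge n/L$, the mean of this binomial is at least $L^3/p\ge4L/q$.

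On $\mathcal B_k$ we have $\pi_k>\theta$ throughout the batch. Then $\sum_vX_v$ counts only kept vertices, and it is less than $2L/q$. Hence $\prob{\mathcal B_k}\le e^{-L^3/(8p)}$, and the probability that some $\mathcal B_k$ occurs is at most $(K+1)e^{-L^3/(8p)}\le e^{-L^2/p}$.

Suppose that no $\mathcal B_k$ occurs and that $x_K<2L$. Then $\pi_k\le\theta$ at the end of batch $k$, for every $k$. For $k=0$ this says that $x_0\ge L_0$. Let $k\ge1$. If $a_k<k$, the claimed inequality follows from $x_k\ge x_0\ge L_0$. Otherwise $|I|=a_k/q\ge k$ at the end of the batch, and
\[
e^{-L_0}\ge\pi_k\ge\left(\frac{|I|}{k}\cdot\frac p{1-p}\right)^ke^{-x_k}\ge\left(\frac{a_k}k\right)^ke^{-x_k}.
\]
Rearranging completes the proof.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Put $\sigma=qs$ and $x=qr$, so that $L+y\le x\le L+y+1$. Since $M_s\le sr$, we have $M_sp/(1-p)\le2\sigma r$. Therefore
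\[
\rho_s=e^{-qM_s}\sum_{j\le r}\binom{M_s}j\left(\frac p{1-p}\right)^j
\le e^{-qM_s}\sum_{j\le r}\frac{(2\sigma r)^j}{j!}\le e^{-qM_s}(2e\sigma)^r.
\]
Also $q^2M_s=\sigma x-\sigma^2/2-q\sigma/2$. By \eqref{eq:entropy},
\begin{align}
q\ln\left(\binom ns\rho_s\right)
&\le\sigma L-\sigma x+\frac{\sigma^2}2+\frac\sigma2+x\ln(2e\sigma)\notag\\
&\le-\frac{y^2}2+\frac{(\sigma-y)^2}2+\frac\sigma2+x\ln(2e\sigma).\label{eq:extend}
\end{align}
Now $(\sigma-y)^2\le L$ and $\sigma^2=(1+o(1))L\ln L$. Thus $\ln\sigma=\Lambda/2+o(1)$ and
\[
x\ln(2e\sigma)=L\left(\frac\Lambda2+\ln(2e)+o(1)\right).
\]
As $y^2=L(\Lambda+C)$, the right side of \eqref{eq:extend} is at most $L(-C/2+1/2+\ln(2e)+o(1))$, which is at most $-(C/2-3)L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $m=\lceil32L/p\rceil+1$. A given set of $m$ vertices spans fewer than $\frac p2\binom m2$ edges with probability at most $e^{-pm(m-1)/16}\le e^{-2mL}$. By \eqref{eq:entropy}, the probability that some set does so is at most $e^{-mL}\le e^{-32L^2/q}$. Assume that none does. By averaging, every set $W$ with $|W|\ge m$ spans at least $\frac p2\binom{|W|}2$ edges. So a vertex of maximum degree in $G[W]$, together with its neighbors, accounts for at least $p|W|/2$ vertices of $W$.

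Fix $U$ with $|U|\le L^2/q\le L^2/p$. We count the independent sets $A\subseteq U$ by the procedure of Kleitman and Winston \cite{KW}. Start with $W=U$ and $Z=\emptyset$. While $|W|\ge m$, take a vertex $v$ of maximum degree in $G[W]$, breaking ties by label. If $v\notin A$, remove $v$ from $W$. If $v\in A$, add $v$ to $Z$ and remove $v$ and its neighbors from $W$.

At the end, $Z\subseteq A\subseteq Z\cup W$ and $|W|<m$. The final set $Z$ determines the whole run, and hence the final set $W$. If $Z$ is nonempty, then just before the last addition to $Z$ we had $m\le|W|\le e^{-p(|Z|-1)/2}L^2/p$. Hence
\[
|Z|\le1+\frac2p\ln\frac L{32}\le\frac{2\ln L}p.
\]
Since $32\ln2<23$, the number of independent subsets of $U$ is at most
\[
\left(\frac{eL^2}{2\ln L}\right)^{2(\ln L)/p}2^{m-1}\le e^{23L/p}.
\]
Every induced forest is a union of two independent sets. So at most $e^{46L/p}\le e^{92L/q}$ subsets of $U$ induce forests.
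\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ladder}]
For a set $U$ and a time $t$, list in lexicographic order the subsets of $U$ that induce forests in $G_t$. This list, denoted $\mathcal L(t,U)$, depends only on $G_t[U]$. We will specify the old part of each $S_j$ by its position in such a list.

A \emph{code} consists of a set $U_0$ of $r$ vertices and triples $(t_j,N_j,i_j)$ for $1\le j\le J$. With $t_0=0$ and $U_j=U_{j-1}\cup N_j$, we require that $1\le t_j-t_{j-1}\le\tau$, that $N_j$ is a set of admissible size disjoint from $U_{j-1}$, and that $i_j$ is a positive integer at most $e^{92L/q}$. The set of codes does not depend on the graphs.

For a fixed code, let $\mathcal E_j$ be the event that $\mathcal L(t_j,U_{j-1})$ has an $i_j$-th member $R_j$, that $|R_j|=r-|N_j|$, and that $R_j\cup N_j$ induces a forest in $G_{t_j}$. Condition on the indicators of all pairs inside $U_{j-1}$, at all times. This determines $\mathcal E_1,\dots,\mathcal E_{j-1}$, and it determines $R_j$ if that set exists. The pairs that meet $N_j$ are still independent, and each is an edge of $G_{t_j}$ with probability $p$. So the conditional probability of $\mathcal E_j$ is at most $\rho_{|N_j|}$, and
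\[
\prob{\mathcal E_1\cap\dots\cap\mathcal E_J}\le\prod_{j=1}^J\rho_{|N_j|}.
\]

We sum this over all codes. We have $\tau\le2L/q\le e^{L/q}$, there are at most $e^{L/q}$ admissible integers, and $\binom nr\le e^{2L^2/q}$ by \eqref{eq:entropy}. By Lemma \ref{lem:extend} with $C=200$, the sum is at most
\[
\binom nr\left(\tau e^{92L/q}\sum_{s\text{ admissible}}\binom ns\rho_s\right)^J
\le e^{2L^2/q}\,e^{(1+92+1-97)JL/q}\le e^{-L^2/q}.
\]

The conclusion of Lemma \ref{lem:count} holds for all of $G_0,\dots,G_T$, except with probability $(T+1)e^{-32L^2/q}\le e^{-L^2/q}$, since $T\le4L^2/q$. Suppose that it holds and that a ladder exists. Take $U_0=S_0$ and $N_j=S_j\setminus U_{j-1}$, and let $i_j$ be the position of $S_j\cap U_{j-1}$ in $\mathcal L(t_j,U_{j-1})$. By \eqref{eq:union} we have $i_j\le e^{92L/q}$. So this is a code for which all the events $\mathcal E_j$ occur, and the lemma follows.
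\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Given $G_0$, the pairs are edges of $G_\tau$ independently, each with probability at least $(1-(1-\eta)^\tau)p\ge p/2$. So the expected number of edges in a fixed set of $r$ vertices is at least $\frac p2\binom r2\ge L^2/(8q)\ge2r$. The set therefore induces a forest with probability at most $e^{-L^2/(64q)}$.

There are at most $e^{yL/q}$ choices for the part of the set outside $U$, by \eqref{eq:entropy}, and at most $(eL^2/(qr))^r\le(eL)^r$ choices for the part inside $U$. The product of these is $e^{o(L^2/q)}$, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Take $C=200$, and redefine $y=\sqrt{200L}<15\sqrt L$ and $\rho_s=(1-p)^{M_s}$. Let $r=\lceil(L+y)/q\rceil$, and define admissibility and $M_s$ from these values as before. Then \eqref{eq:extend} holds without its last term. Its right side is at most $-100L+L/2+\sigma/2\le-97L$, so Lemma \ref{lem:extend} remains true.

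Require the sets in a ladder, and in the events $\mathcal E_N$ and $\mathcal E_j$, to be independent. The $M_s$ relevant pairs must now all be non-edges, which has probability $\rho_s$. Apart from Lemma \ref{lem:extend}, the only property of $y$ used in the proofs of Lemmas \ref{lem:ladder} and \ref{lem:escape} and Theorems \ref{thm:online} and \ref{thm:stable} is that $\sqrt L\le y=o(L)$. These proofs therefore apply without further change.
\end{proof}

\subsection{Stability}

The first part of the next proof counts increasing paths, as in the analysis of greedy algorithms by Nguyen and Onak \cite{NO}. The second part is the standard noise estimate for polynomials; compare \cite{HS}.

\begin{proof}[Proof of Lemma \ref{lem:examples}]
1. Fix a pair $\{b,b'\}$. Let $G^+$ and $G^-$ be $G_{n,p}$ with this pair forced to be an edge and a non-edge, respectively. Let $X$ consist of $b$, $b'$ and all vertices that Grow-Stars decides differently in the two graphs. The decision on a vertex $w$ is determined by which earlier neighbors of $w$ were kept, and which of those have a kept neighbor earlier than $w$. So each $w\in X\setminus\{b,b'\}$ is within distance two, in $G^+$, of an earlier vertex of $X$.

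It follows that each $w\in X$ ends a sequence $v_0<v_1<\dots<v_\ell=w$ in which $v_0\in\{b,b'\}$ and consecutive terms are within distance two in $G^+$. In a shortest such sequence, $v_1,\dots,v_\ell\notin\{b,b'\}$ and nonconsecutive terms are at distance greater than two. Hence, inserting a common neighbor between each two nonadjacent consecutive terms gives a path with no repeated vertex. Only its first edge can be $bb'$. For given $v_0$ and $\{v_1,\dots,v_\ell\}$, the expected number of such paths is at most $(2p+np^2)^\ell$. Thus
\[
\E|X|\le2\sum_{\ell\ge0}\binom n\ell(2p+np^2)^\ell\le2e^{d^2+2d}.
\]

Now pass from $G_{n,p}$ to its $\eta$-resampling one pair at a time. A given pair changes with probability at most $2\eta p$. Independently of this, the current indicators of the other pairs are independent Bernoulli($p$) variables. So the expected number of vertices on which the two outputs differ is at most $2\eta dne^{d^2+2d}$. Markov's inequality and $nq\le2d$ give the claim.

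\smallskip
\noindent 2. Let $f$ and $f'$ be the values of the polynomials on the two graphs. In the $p$-biased Fourier expansion, resampling multiplies the component of degree $i$ by $(1-\eta)^i$. Hence $\E\|f-f'\|_2^2\le2\eta D\,\E\|f\|_2^2$.

A vertex $v$ can be rounded differently only if $\max(f_v,f'_v)\ge1/2$, and then this has probability at most $2|f_v-f'_v|$. In all cases the probability is at most $4|f_v-f_v'|\,(f_v^2+(f'_v)^2)^{1/2}$. By the Cauchy--Schwarz inequality, the expected number of vertices rounded differently is at most
\[
4\left(\frac{2\eta D\gamma L}q\right)^{1/2}\left(\frac{2\gamma L}q\right)^{1/2}=\frac{8\gamma L\sqrt{\eta D}}q.
\]
This number exceeds $\sqrt L/(3q)$ with probability at most $24\gamma\sqrt{\eta DL}$. When it does not, the corrected outputs differ in at most $\sqrt L/q$ vertices.
\end{proof}

\section{Conclusion}

A linear-time algorithm can use the edges of a forest to keep about $\sqrt{L\ln L}/q$ vertices beyond the greedy value $L/q$. Online and stable algorithms can improve on it by at most $O(\sqrt{L/\ln L})/q$ vertices. These lower bounds do not apply to all polynomial-time algorithms, and it remains open whether such an algorithm can keep $(1+\epsilon)L/q$ vertices. It would also be interesting to determine the second-order term for independent sets found by stable algorithms, for which Theorem \ref{thm:indep} gives only an upper bound.

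\end{document}
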